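\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\capa}{cap}
\renewcommand{\phi}{\varphi}

\title{Approximation at Every Point in the Pluri-fine Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a finely plurisubharmonic function, defined through its restrictions to complex lines, is a limit of ordinary plurisubharmonic functions on compact pluri-fine neighborhoods. This happens exactly when it is pluri-finely locally upper semicontinuous in the Euclidean sense. No exceptional set occurs, and the approximation extends to every compact set on which the function is upper semicontinuous. This answers a question of El Marzguioui and Wiegerinck. The proof rests on a localization theorem: plurisubharmonic approximation on an arbitrary compact set is a local problem for the pluri-fine topology. We also show that at every point a weakly finely holomorphic function is a uniform limit of rational functions on a pluri-fine neighborhood from which a set of arbitrarily fast decaying capacity has been removed.
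\end{abstract}

\maketitle

\noindent{\scriptsize\textsc{Key words:} Pluri-fine topology, Finely plurisubharmonic functions, Finely holomorphic functions, Localization, Rational approximation.}

\section{Introduction}

Requiring all plurisubharmonic (PSH) functions to be continuous leads to the pluri-fine topology of $\CC^n$. Its local connectedness, cf.~\cite{EW2}, makes a function theory on its open sets possible, and there are two candidates for such a theory. The \emph{weak} notions of plurisubharmonicity and holomorphy are defined by restriction to complex lines. The \emph{strong} ones are defined by approximation with ordinary functions on compact pluri-fine neighborhoods. For $n=1$ they agree, cf.~\cite{Fu81,Fu82}. Their comparison for $n>1$ is a basic problem of the subject, cf.~\cite{EFW,Wi}.

We use the customary {\bf convention} that the prefix $\F$ marks pluri-fine notions. Words such as compact, continuous and upper semicontinuous (usc) without this prefix refer to the Euclidean topology, relative to the set in question.

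Wiegerinck \cite{Wi} points out two reasons why the one variable proof of the approximation theorem breaks down: extremal functions are no longer pluriharmonic, and continuity on $\F$-neighborhoods (the \emph{Brelot property}) is not available. El Marzguioui and Wiegerinck asked in \cite[Question 1]{EW3} whether the second is the only real obstacle. Suppose that $f$ is weakly $\F$-PSH and that every point $z$ has a compact $\F$-neighborhood $K_z$ on which $f$ is continuous. Is $f$ a uniform limit on $K_z$ of PSH functions defined near $K_z$? The closest known result is due to El Kadiri and Wiegerinck \cite{EKW}, who obtain $\F$-local approximation of finite functions outside a pluripolar set. We answer the question affirmatively, in all dimensions and in a more general form.

\begin{theorem}\label{th1}
Let $f$ be weakly $\F$-PSH on an $\F$-open set $\Omega\subset\CC^n$ and let $K\subset\Omega$ be compact. Suppose that $f$ is usc on $K$, and on some $\F$-neighborhood of each point of $K$. Then there are smooth PSH functions, defined in neighborhoods of $K$, that decrease to $f$ on $K$. If $f|_K$ is finite and continuous, the convergence is uniform.
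\end{theorem}

Decreasing limits of continuous functions are usc. Hence $f$ admits such an approximation on a compact $\F$-neighborhood of every point \emph{if and only if} it is $\F$-locally usc. In the terminology of \cite{EFW}, recalled below, we get the following.

\begin{corollary}\label{co1}
A finite function is $\F$-cpsh if and only if it is weakly $\F$-PSH and every point has an $\F$-neighborhood on which it is continuous.
\end{corollary}

Let $S^*(K)$ denote the pointwise limits on $K$ of decreasing sequences of continuous PSH functions defined near $K$. Theorem \ref{th1} is a consequence of the next result, in which $K$ is arbitrary.

\begin{theorem}\label{th2}
Let $K\subset\CC^n$ be compact and let $f$ be usc on $K$. If every point of $K$ has a compact $\F$-neighborhood $N$ in $\CC^n$ with $f\in S^*(K\cap N)$, then $f\in S^*(K)$.
\end{theorem}

Localization with Euclidean neighborhoods was studied by Gauthier \cite{Ga}, and fine localization for subharmonic functions by Fuglede \cite{Fu82}. The difficulty in Theorem \ref{th2} is that a cover by $\F$-neighborhoods need not have a finite, or even a countable, subcover.

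For holomorphic functions we obtain the following. Here $\capa$ may be read as the Monge--Amp\`ere capacity relative to $B(z_0,1)$, or as the Newtonian capacity of $\RR^{2n}$.

\begin{theorem}\label{th3}
Let $f$ be weakly $\F$-holomorphic on an $\F$-open set $\Omega\subset\CC^n$, $n\ge2$, and let $z_0$ be any point of $\Omega$.

{\rm(a)} $f$ is continuous on a compact $\F$-neighborhood of $z_0$.

{\rm(b)} Let $\gamma:\,]0,\infty[\,\to\,]0,\infty[$ be increasing. There are an $\F$-neighborhood $V$ of $z_0$, an open set $T\not\ni z_0$ with
$$\capa(T\cap B(z_0,s))\le\gamma(s)\qquad(s>0),$$
and a compact set $K$ with $V\setminus T\subset K\subset\Omega$, on which $f$ is a uniform limit of rational functions with poles off $K$.
\end{theorem}

Take $\gamma(s)=s^{2n-1}$. By Wiener's criterion, $K$ is then a neighborhood of $z_0$ in the classical fine topology of $\RR^{2n}$. For that topology, therefore, $f$ has the strong property at every point. This falls short of strong $\F$-holomorphy: we do not know whether $T$ can be omitted. Part (a) and Theorem \ref{th1} do show that strong $\F$-plurisubharmonicity is preserved by weakly $\F$-holomorphic maps. We prove this in Section \ref{hol}, together with an application to polynomial hulls.

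\section{Preliminaries}

Open balls are written $B(a,r)$, and $B_r=B(0,r)$. Integrals are taken with respect to Lebesgue measure.

\subsection{Weak and strong notions}
For compact $K$, let $S_0(K)$ consist of the finite continuous PSH functions defined near $K$, and let $S(K)$ be its uniform closure on $K$.

\begin{definition}[\cite{EFW}]
Let $f$ be defined on an $\F$-open set $\Omega$.

It is \emph{weakly $\F$-PSH} if it is $\F$-usc and, for each complex line $L$, finely subharmonic or $\equiv-\infty$ on every fine component of $\Omega\cap L$. It is \emph{$\F$-cpsh} if each point has a compact $\F$-neighborhood $K\subset\Omega$ with $f\in S(K)$. It is \emph{strongly $\F$-PSH} if it is the limit of a decreasing net of $\F$-cpsh functions.

It is \emph{weakly $\F$-holomorphic} if it is $\F$-continuous and finely holomorphic on every $\Omega\cap L$. The latter means that finely locally on $\Omega\cap L$ it agrees with a smooth function whose $\db$ vanishes there, cf.~\cite{Fu81,Wi}.
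\end{definition}

We use the following facts from \cite[Section 2]{EFW}. Weakly $\F$-PSH functions have the sheaf property and form a convex cone that is stable under finite maxima. The cone contains the PSH and the strongly $\F$-PSH functions. On a ball its members are PSH or $\equiv-\infty$. Weakly $\F$-holomorphic functions form an algebra. A weakly $\F$-holomorphic map $h$ is continuous for the $\F$-topologies, and $u\circ h$ is weakly $\F$-PSH whenever $u$ is PSH or strongly $\F$-PSH.

\begin{lemma}\label{norm}
Let $N$ be an $\F$-neighborhood of $x$ and $0<\eps\le1$. There are an arbitrarily small $r>0$ and a PSH function $\phi$ on $B(x,4r)$ with
$$-4\le\phi\le0,\qquad \phi(x)=-\eps,\qquad\{\phi>-4\}\subset N.$$
\end{lemma}

\begin{proof}
By \cite[Theorem 2.3]{EW2}, $N$ contains a set $\{z\in B(x,R):\psi(z)>c\}$ with $\psi$ PSH and $\psi(x)>c$. Put $A=4/(\psi(x)-c)$. Choose $r<R/4$ so that $A(\psi-\psi(x))\le\eps$ on $B(x,4r)$, and take $\phi=\max\{A(\psi-\psi(x))-\eps,-4\}$.
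\end{proof}

The next device is taken from the proof of \cite[Theorem 3.1]{EW3}.

\begin{lemma}\label{glue}
Let $\phi$ be PSH on a ball $D$, let $s<t$ and $c\in\RR$. Let $h$ be weakly $\F$-PSH on $\{\phi>s\}$, with $h\le c$ on $\{s<\phi<t\}$. Then the function equal to $\max\{h,c\}$ on $\{\phi>s\}$ and to $c$ elsewhere is PSH on $D$.
\end{lemma}

\begin{proof}
It is weakly $\F$-PSH on each of the $\F$-open sets $\{\phi>s\}$ and $\{\phi<t\}$, and these cover $D$.
\end{proof}

\subsection{$L^2$ estimates}
We need two standard results. The first is a form of H\"ormander's estimate, cf.~\cite[Appendix]{Bl}. The second is the one point case of \cite{OT}.

\begin{theorem}\label{hor}
Let $\psi$ be PSH on a pseudoconvex open set $W$, and let $\alpha$ be a $\db$-closed $(0,1)$-form in $L^2_{\rm loc}(W)$. Suppose that $i\bar\alpha\wedge\alpha\le H\,i\partial\db\psi$, where $H\ge0$ is locally bounded. Then $\db R=\alpha$ has a solution with $\int_W|R|^2e^{-\psi}\le\int_WHe^{-\psi}$.
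\end{theorem}

\begin{theorem}\label{ot}
Let $\psi$ be PSH on $B_3$ and $\psi(y)>-\infty$. There is a holomorphic function $h$ on $B_3$ with $h(y)=e^{\psi(y)}$ and $\int_{B_3}|h|^2e^{-2\psi}\le C$, where $C$ depends only on $n$.
\end{theorem}

\section{Localization on Compact Sets}

For a continuous function $g$ on a compact set $K$ put
$$Pg=\sup\{s\in S_0(K):\ s\le g\ \text{on}\ K\}.$$
This is a bounded lower semicontinuous function on $K$. If $u$ is usc and $u<Pg$ on $K$, then some $s\in S_0(K)$ satisfies $u<s\le g$ on $K$. Indeed, this can be achieved near each point of $K$, and we take a finite maximum.

\begin{lemma}\label{crit}
For an usc function $f:K\to[-\infty,\infty[$ the following are equivalent.
\begin{enumerate}
\item[(i)] $f\in S^*(K)$.
\item[(ii)] For each continuous $g>f$ there is a smooth $s\in S_0(K)$ with $f<s<g$ on $K$.
\item[(iii)] For each continuous $g>f$ we have $Pg\ge f$.
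\end{enumerate}
Moreover, $S^*(K)$ is closed under decreasing and under uniform limits, and it contains the restriction of every function that is PSH near $K$.
\end{lemma}

\begin{proof}
Let $s_j\in S_0(K)$ decrease to $f<g$. By compactness $s_j<g$ for large $j$, so (i) implies (iii).

Assume (iii), and choose $\eps>0$ with $g-2\eps>f$. Since $f-\eps<P(g-2\eps)$, there is $s\in S_0(K)$ with $f<s+\eps<g$. Smoothing by convolution gives (ii).

Assume (ii), and let $g_j>f$ be continuous functions decreasing to $f$. Choosing successively $f<s_{j+1}<\min\{g_{j+1},s_j\}$ gives (i), with smooth $s_j$.

If $f_k\in S^*(K)$ tend to $f<g$ decreasingly or uniformly, then $f_k<g$ for large $k$. Hence $Pg\ge\lim f_k=f$. The last assertion follows by convolution.
\end{proof}

The proof of Theorem \ref{th2} is the bump argument of the Perron method. It uses the hypothesis at a single point, and this is why no subcover is needed.

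\begin{proof}[Proof of Theorem \ref{th2}]
By Lemma \ref{crit} it suffices to show that $F=f+\eps|z|^2$ belongs to $S^*(K)$ for each $\eps>0$. Let $g>F$ be continuous, and suppose that $Pg\ge F$ fails. The usc function $F-Pg$ then has a maximum $m>0$ on $K$, attained at a point $x$.

Let $N$ be the $\F$-neighborhood of $x$ given by the hypothesis. Take $r$ and $\phi$ from Lemma \ref{norm}, with $\phi(x)=-1$. The set
$$L=K\cap\overline{B(x,r)}\cap\{\phi\ge-3\}$$
is a compact subset of $K\cap N$, so $f\in S^*(L)$. Fix $\eta$ with $0<\eta<\min\{m,\eps r^2/2\}$.

Since $F-m-\eta<Pg$, there is $s\in S_0(K)$ with $F-m-\eta<s\le g$ on $K$. By Lemma \ref{crit}(ii) there is then $h\in S_0(L)$ with $h>f$ on $L$ and
\begin{equation}\label{e1}
h+\eps|z|^2<\min\{s+m+\eta,\ g\}
\end{equation}
on $L$. By continuity, \eqref{e1} holds on a relative neighborhood of $L$ in $K$.

Let $\phi_j\le0$ be smooth PSH functions decreasing to $\phi$ near $\overline{B(x,r)}$. The compact sets
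$$L_j=K\cap\overline{B(x,r)}\cap\{\phi_j\ge-3\}$$
decrease to $L$. We can therefore fix $j$ such that $h$ is PSH near $L_j$ and \eqref{e1} holds on $L_j$. Put
$$b=h+\eps|z|^2-\eps|z-x|^2-m+\eta+\eta\phi_j .$$
This function is continuous and PSH near $L_j$, because $|z|^2-|z-x|^2$ is affine. By \eqref{e1} we have on $L_j$
\begin{equation}\label{e2}
b<g-m+\eta<g,\qquad b<s+2\eta-\eps|z-x|^2+\eta\phi_j .
\end{equation}

Let $G=\{z\in B(x,r):\phi_j(z)>-3\}$. This is an open set containing $x$, and $K\cap\overline G\subset L_j$. At a point of $\partial G$ either $|z-x|=r$ or $\phi_j=-3$. In both cases \eqref{e2} shows that $b<s$ on $K\cap\partial G$. By compactness, $K$ has an open neighborhood $W$ such that $s$ is PSH on $W$, $b$ is PSH near $W\cap\overline G$, and $b<s$ on $W\cap\partial G$. Hence
$$\tilde s=\begin{cases}\max\{s,b\}&\text{on }W\cap G,\\ s&\text{on }W\setminus G\end{cases}$$
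belongs to $S_0(K)$. By \eqref{e2}, $\tilde s\le g$ on $K$. But $\phi_j(x)\ge-1$ and $h(x)>f(x)$, so
$$\tilde s(x)\ge b(x)>F(x)-m=Pg(x).$$
This contradicts the definition of $Pg$.
\end{proof}

\section{Finely Plurisubharmonic Functions}

The point of the following proof is that upper semicontinuity lets us apply Lemma \ref{glue} with an arbitrarily small multiple of one fixed function $\phi$. The price is that the resulting $\F$-neighborhoods depend on the multiple, and Theorem \ref{th2} removes this dependence.

\begin{proof}[Proof of Theorem \ref{th1}]
The functions $\max\{f,-k\}$ satisfy the same hypotheses and decrease to $f$. By Lemma \ref{crit} we may therefore assume that $f$ is finite.

Let $x\in K$ and let $N\subset\Omega$ be an $\F$-neighborhood of $x$ on which $f$ is usc. Take $r$ and $\phi$ from Lemma \ref{norm}, and put
$$L=\overline{B(x,r)}\cap\{\phi\ge-2\}.$$
This is a compact $\F$-neighborhood of $x$. We claim that $f\in S^*(L)$.

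Fix $\delta>0$ and $y\in L$. Since $f$ is usc on $N$, there is $\rho\in\,]0,r[$ with
$$f<f(y)+\delta/4\quad\text{on }B(y,\rho)\cap\{\phi>-4\}.$$
Put $c=f(y)-11\delta/4$. Then $f+\delta\phi\le c$ on $B(y,\rho)\cap\{-4<\phi<-3\}$. Lemma \ref{glue} gives a PSH function $u$ on $B(y,\rho)$ that equals $\max\{f+\delta\phi,c\}$ on $\{\phi>-4\}$ and $c$ elsewhere. We have $u(y)\ge f(y)-2\delta=c+3\delta/4$. Therefore
$$N_y=\overline{B(y,\rho/2)}\cap\{u\ge c+\delta/2\}$$
is a compact $\F$-neighborhood of $y$. On $N_y$ we have $f+\delta\phi=u$, so that $f+\delta\phi\in S^*(L\cap N_y)$.

As $f+\delta\phi$ is usc on $L$, Theorem \ref{th2} shows that $f+\delta\phi\in S^*(L)$. Now let $\delta\to0$. Since $\phi$ is bounded, the convergence is uniform, and the claim follows from Lemma \ref{crit}.

A second application of Theorem \ref{th2}, this time on $K$, gives $f\in S^*(K)$. By Lemma \ref{crit} the approximating functions can be taken smooth. The last assertion is Dini's theorem.
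\end{proof}

Corollary \ref{co1} follows on taking for $K$ a compact $\F$-neighborhood on which $f$ is continuous. The continuity assumption in it cannot be dropped, even for ordinary PSH functions.

\begin{example}\label{ex}
On the unit ball of $\CC^2$ let
$$\psi=\sum_{k\ge1}\psi_k,\qquad\psi_k=2^{-k}\log\frac{|z_2-z_1/k|}{2}\le0.$$
The PSH function $e^\psi$ vanishes on the lines $L_k=\{z_2=z_1/k\}$ and is positive at the points $(z_1,0)$, $z_1\ne0$. Let $K$ be a compact $\F$-neighborhood of $0$. By \cite[Proposition 4.1]{EW2} there are $\kappa>0$ and points $a_k\in K\cap L_k$ with $|a_k|\ge\kappa$. These accumulate at a point $(z_1,0)\in K$ with $z_1\ne0$. So $e^\psi$ is discontinuous on $K$, and it is not $\F$-cpsh.

On the other hand, each $\max\{e^\psi,1/j\}$ is $\F$-cpsh by Corollary \ref{co1}. Indeed, it is constant near points where $\psi=-\infty$. If $\psi(a)>-\infty$, choose $\lambda_k\uparrow\infty$, $\lambda_k\ge1$, with $\sum\lambda_k\psi_k(a)>-M$ for some $M$. On the $\F$-neighborhood $\{\sum\lambda_k\psi_k>-M\}$ of $a$ the series for $\psi$ has continuous terms and converges uniformly. Thus the $\F$-cpsh functions are not closed under uniform convergence.
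\end{example}

\section{Estimates for Finely Holomorphic Functions}\label{hol}

In proving Theorem \ref{th3} we may make the following assumptions, by Lemma \ref{norm}, the $\F$-continuity of $f$ and a change of scale. We have $z_0=0$, the function $\phi$ is PSH on $B_4$,
$$-4\le\phi\le0,\qquad\phi(0)=-1/200,$$
and $f$ is weakly $\F$-holomorphic with $|f|\le1$ on $\{\phi>-4\}$. The scale factor is small, so it suffices to estimate the Newtonian capacity, or the Monge--Amp\`ere capacity relative to $B_2$, in the new coordinates and with a rescaled $\gamma$.

Fix a smooth $\chi:\RR\to[0,1]$ with $\chi=0$ on $]-\infty,-3]$ and $\chi=1$ on $[-2,\infty[$. Let $F=\chi(\phi)f$, extended by $0$ to $B_4$.

\begin{lemma}\label{dbar}
In the sense of distributions, $\db F=f\chi'(\phi)\,\db\phi$.
\end{lemma}

\begin{proof}
On $\{-4<\phi<-7/2\}$ we have $\operatorname{Re}f+4\phi\le-13$, while $\operatorname{Re}f+4\phi\ge-13$ on $\{\phi\ge-3\}$. By Lemma \ref{glue}, $\operatorname{Re}f+4\phi$ agrees on $\{\phi\ge-3\}$ with a bounded PSH function on $B_4$. The same holds for $\operatorname{Im}f$. Bounded PSH functions lie in $W^{1,2}_{\rm loc}$. So $f$ agrees on $\{\phi\ge-3\}$ with a bounded function $\tilde f\in W^{1,2}_{\rm loc}(B_4)$, and
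$$\db F=\tilde f\chi'(\phi)\db\phi+\chi(\phi)\db\tilde f .$$

It remains to show that $\db\tilde f=0$ a.e.\ on $\{\phi>-3\}$. On almost every line $L$ parallel to the $z_j$-axis, $\tilde f$ is of class $W^{1,2}_{\rm loc}$, and its derivatives are the restrictions of the partial derivatives. By the quasi-Lindel\"of property of the fine topology, $L\cap\{\phi>-3\}$ is covered, up to a polar set, by countably many compact sets on each of which $f$ equals a smooth function with vanishing $\db$. Sobolev functions that agree on a measurable set have the same derivatives a.e.\ on it. Fubini's theorem completes the proof.
\end{proof}

The next lemma uses Theorem \ref{ot} in the manner of Demailly \cite{De}.

\begin{lemma}\label{poly}
There is $c=c(n)>0$ with the following property. For each bounded PSH function $u\le0$ on $B_3$, each $y\in\overline{B_1}$ and each $m\ge1$, there is a polynomial $P$ with $|P|\le1$ on $\overline{B_2}$ and
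$$\int_{B_{5/2}}|P|^2e^{-2mu}\le1,\qquad|P(0)|\ge ce^{mu(0)},\qquad|P(y)|\ge ce^{mu(y)}.$$
\end{lemma}

\begin{proof}
Theorem \ref{ot}, with weight $mu$, gives functions $h_0$ and $h_y$ for the points $0$ and $y$. Consider $h=h_0+th_y$ for $t=0,1,2$. The inequality $|h(y)|<|h_y(y)|/2$ holds for at most one $t$, and so does $|h(0)|<|h_0(0)|/4$. Choose a $t$ for which both fail. As $u\le0$, the mean value inequality bounds $h$ on $\overline{B_2}$ by a constant depending only on $n$. As $u$ is bounded, we may replace $h$ by a Taylor polynomial of high degree, losing at most a factor $2$ in each estimate. Finally divide by a constant.
\end{proof}

We now show that a polynomial which is small where $\phi$ is small is almost a denominator for $f$. Approximation by solving a $\db$-equation with small data goes back to H\"ormander and Wermer \cite{HW}.

\begin{lemma}\label{div}
Let $W\subset B_2$ be a pseudoconvex open set and let $L\subset W$ be compact. Let $\theta\le0$ and $b\le0$ be bounded PSH functions on $B_3$, with $\theta$ continuous and
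$$b\le\theta-5/4\quad\text{on }B_2\cap\{\phi<-3/2\}.$$
There is a constant $C$ such that the following holds for all $m\ge1$. If $P$ is a polynomial with $|P|\le1$ on $B_2$ and
\begin{equation}\label{e3}
\int_{W\cap\{\phi\le-2\}}|P|^2e^{-2m\theta}\le2e^{-5m/2},
\end{equation}
then there is a holomorphic function $Q$ on $W$ with
$$|Pf-Q|\le Ce^{m(\theta-b-9/8)}\quad\text{on }L\cap\{\phi>-2\}.$$
\end{lemma}

\begin{proof}
All constants below are independent of $m$ and $P$. The weight $\psi=2m\theta+(\phi+4)^2/2$ is PSH, and $i\partial\db\psi\ge i\partial\phi\wedge\db\phi$. By Lemma \ref{dbar}, Theorem \ref{hor} applies to $\alpha=\db(PF)$ with $H=|P|^2\chi'(\phi)^2$. Using \eqref{e3} we obtain $R$ such that $Q=PF-R$ is holomorphic on $W$ and
\begin{equation}\label{e4}
\int_W|R|^2e^{-2m\theta}\le Ce^{-5m/2}.
\end{equation}
In particular $\|Q\|_{L^2(W)}\le C$.

Fix $\delta>0$ such that for all $z\in L$ we have $B(z,2\delta)\subset W$ and $\theta\le\theta(z)+1/8$ on $B(z,\delta)$. Let $z\in L$ with $\phi(z)>-2$. Put $D=B(z,\delta)$ and $\tau=\theta(z)+1/8$. The function $S=Pf-Q$ is weakly $\F$-holomorphic on $D\cap\{\phi>-2\}$. It equals $R$ a.e.\ there, and $|S|\le M$ for a constant $M$ independent of $z$. On $D\cap\{-2<\phi<-3/2\}$ we have
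$$\log|S|+mb\le c:=\log M+m(\tau-5/4).$$
By Lemma \ref{glue} there is a PSH function $\omega$ on $D$ that equals $\max\{\log|S|+mb,c\}$ on $\{\phi>-2\}$ and $c$ elsewhere. Since $b\le0$, we have $e^{2\omega}\le|R|^2+e^{2c}$ a.e. The mean value inequality for $e^{2\omega}$ and \eqref{e4} now give
$$|S(z)|^2e^{2mb(z)}\le e^{2\omega(z)}\le C\Big(\int_D|R|^2+e^{2c}\Big)\le Ce^{2m(\tau-5/4)}.$$
This is the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}(a)]
Let $N=\overline{B_1}\cap\{\phi\ge-1/4\}$ and $y\in N$. Take $P$ from Lemma \ref{poly} with $u=\phi$. Apply Lemma \ref{div} with $W=B_2$, $L=\overline{B_1}$, $\theta=0$ and $b=\phi$; the integral in \eqref{e3} is at most $e^{-4m}$. We get $|Pf-Q|\le Ce^{-7m/8}$ on $N$, while $|P(y)|\ge ce^{-m/4}$. Thus $|f-Q/P|\le C'e^{-5m/8}$ on a relative neighborhood of $y$ in $N$, and $Q/P$ is continuous near $y$. Letting $m\to\infty$ shows that $f|_N$ is continuous at $y$.
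\end{proof}

In \cite[Remark 2.12]{EFW} the invariance of the strong class under strongly $\F$-holomorphic maps was reduced to the closedness of the $\F$-cpsh functions under uniform convergence. That closedness fails, by Example \ref{ex}. The invariance nevertheless holds, even for weakly $\F$-holomorphic maps.

\begin{corollary}\label{comp}
Let $h:\Omega\to\Omega'$ be a weakly $\F$-holomorphic map between $\F$-open subsets of $\CC^n$ and $\CC^k$. If $u$ is $\F$-cpsh, respectively strongly $\F$-PSH, on $\Omega'$, then so is $u\circ h$ on $\Omega$.
\end{corollary}

\begin{proof}
It suffices to treat $\F$-cpsh functions $u$. Then $u\circ h$ is weakly $\F$-PSH. Given $z\in\Omega$, choose $\F$-neighborhoods $N$ of $z$ and $N'$ of $h(z)$ on which $h$ and $u$ are continuous. (The proof of Theorem \ref{th3}(a) is valid for $n=1$ as well.) Then $u\circ h$ is continuous on the $\F$-neighborhood $N\cap h^{-1}(N')$, and Corollary \ref{co1} applies.
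\end{proof}

Write $\widehat X$ for the polynomial hull of $X$ and $\Gamma_f(X)$ for the graph of $f$ over $X$.

\begin{corollary}
Let $f$ be weakly $\F$-holomorphic on $\Omega$, and let $X$ be compact with $\widehat X\subset\Omega$. If $f$ is continuous on $\widehat X$, then $\widehat{\Gamma_f(X)}=\Gamma_f(\widehat X)$.
\end{corollary}

\begin{proof}
Let $Y$ be a compact subset of a polynomially convex compact set $K$. Every function in $S(K)$ has the same maximum on $\widehat Y$ as on $Y$; this follows from \cite[Theorem 4.3.4]{Ho}, applied in Runge pseudoconvex neighborhoods of $K$.

Let $D$ be a closed disc containing $f(\widehat X)$. By Theorems \ref{th1} and \ref{th3}(a), the function $|w-f(z)|$ lies in $S(\widehat X\times D)$. It therefore vanishes on $\widehat{\Gamma_f(X)}$, which gives one inclusion. Likewise $|q(z,f(z))|\in S(\widehat X)$ for every polynomial $q$, which gives the other.
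\end{proof}

\section{Application to rational approximation}

We keep the assumptions of Section \ref{hol}. The denominators will be constructed in succession. Each has to be small only where the preceding ones are not, and by quasi-continuity this is a set of small capacity. A separate factor takes care of the origin.

\begin{lemma}\label{thin}
Given $\Lambda,\eps>0$, there are $r\in\,]0,1[$ and a bounded PSH function $v\le0$ on $B_3$ with $v(0)=-\eps$ and $v\le-\Lambda$ on $B_r\cap\{\phi\le-3/2\}$.
\end{lemma}

\begin{proof}
Put $\eta=\eps/(3\Lambda)$ and choose $s<1$ with $\phi\le\phi(0)+\eta$ on $B_s$. Let $\ell(z)=\eta\log(|z|/3)/\log(3/s)$, so that $\ell=-\eta$ on $\partial B_s$. Define $w=\max\{\phi-\phi(0)-3\eta,\ell\}$ on $B_s$ and $w=\ell$ on $B_3\setminus B_s$. Then $w\le0$ is bounded and PSH, and $w(0)=-3\eta$. Choose $r<s$ with $\ell\le-1$ on $B_r$, and take $v=\Lambda w$.
\end{proof}

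\begin{lemma}\label{small}
Given $\eta,\delta>0$, there are a continuous function $\phi'\ge\phi$ on $\overline{B_2}$, a point $y\in B_{1/4}$ and a PSH function $u$ on $B_3$ such that $-2\le u\le0$, $u(y)\ge-\delta$, and $u=-2$ on $\{z\in\overline{B_2}:\phi'-\phi>\eta\}$.
\end{lemma}

\begin{proof}
Let $\phi_j$ be smooth PSH functions decreasing to $\phi$ near $\overline{B_3}$. The open sets $G_j=\{z\in B_{5/2}:\phi_j-\phi>\eta\}$ decrease. Their capacities relative to $B_3$ tend to $0$, by \cite[Theorem 3.4]{BT}. Their relative extremal functions $h_j$ are PSH, equal $-1$ on $G_j$ and increase with $j$. The total Monge--Amp\`ere mass of $h_j$ is the capacity of $G_j$. So $(\lim h_j)^*$ has zero mass and zero boundary values, and hence vanishes, cf.~\cite{BT}. Thus $h_j\to0$ a.e. Take $\phi'=\phi_j$ and $u=2h_j$ with $j$ large.
\end{proof}

For both capacities there is a constant $C_0$ such that every PSH function $p\le0$ on $B_2$ satisfies
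\begin{equation}\label{e5}
\capa(B_1\cap\{p<-1/8\})\le C_0|p(y)|\qquad(y\in B_{1/4}).
\end{equation}
Indeed, the left side is at most a constant times $\|p\|_{L^1(B_{3/2})}$, by the Chern--Levine--Nirenberg inequality or by the Riesz decomposition. The mean value inequality on $B(y,7/4)$ bounds this norm by a constant times $|p(y)|$.

\begin{proof}[Proof of Theorem \ref{th3}(b)]
\emph{Step 1: the weights.} Put
$$\eps_k=2^{-k}/100,\qquad\Lambda_k=3/\eps_k,\qquad t_k=-2+2^{-k}\qquad(k\ge1).$$
Let $\theta_1=v_1=0$, $u_1=\phi$ and $y_1=0$. For $k\ge2$ take $r_k$ and $v_k$ from Lemma \ref{thin} with $\Lambda=\Lambda_k+2$ and $\eps=\eps_k$. Define a continuous PSH function on $\CC^n$ by
$$\theta_k=\max\Big\{\frac{\log(|z|/3)}{4\log(3/r_k)},\,-\Lambda_k\Big\}.$$
Then $\theta_k\le0$ on $B_3$ and $\theta_k\ge-1/4$ outside $B_{r_k}$. Also $\theta_k=-\Lambda_k$ on some ball $\overline{B_{s_k}}$, $s_k>0$. Choose $\delta_k>0$ with $2C_0\delta_k\le2^{-k}\gamma(s_k)$.

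For $k\ge1$, Lemma \ref{small} with $\eta=2^{-k-1}$ and $\delta=\delta_{k+1}$ gives a function, a point and a weight, which we call $\phi_k'$, $y_{k+1}$ and $u_{k+1}$. Put $E_0=\emptyset$ and
$$E_k=\{z\in\overline{B_2}:\phi_k'\le t_k\},\qquad D_k=\{z\in\overline{B_2}:\phi\le t_k\}\setminus E_{k-1}.$$
For $k\ge2$ we have $\phi'_{k-1}-\phi>2^{-k}$ on $D_k$. So $u_k\le-3/2$ on $D_k$ for all $k\ge1$. Distinguishing between $|z|\ge r_k$ and $|z|<r_k$ when $k\ge2$, we find
\begin{align}
\min\{u_k,v_k\}&\le\theta_k-5/4\quad\text{on }D_k,\label{e6}\\
b_k:=\phi+v_k&\le\theta_k-5/4\quad\text{on }B_2\cap\{\phi<-3/2\}.\label{e7}
\end{align}

\emph{Step 2: the denominators.} At stage $k$ we choose a large integer $m=m_k$. Let $P_k'$ be the polynomial of Lemma \ref{poly} for $u_k$ and $y_k$. For $k\ge2$ let $P_k''$ be the one for $v_k$ and $0$, and let $P_1''=1$. Put $P_k=P_k'P_k''$. Let $p_k,p_k',p_k''$ denote $m_k^{-1}$ times the logarithm of the modulus of these polynomials; they are $\le0$ on $B_2$. Define
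\begin{gather*}
Z_k=\{p_k<\theta_k-1\},\qquad W_k=\{z\in B_2:p_i>\theta_i-1,\ i\le k\},\\
K_k=\{z\in\overline{B_1}:p_i\ge\theta_i-1/4,\ i\le k\},
\end{gather*}
with $W_0=B_2$ and $K_0=\overline{B_1}$. The set $Z_k$ is open and $K_k\subset W_k$ is compact. The open set $W_k$ is pseudoconvex, since $\theta_i-p_i$ is PSH off the zero set of $P_i$.

We claim that, once the earlier stages are fixed, every sufficiently large $m_k$ has the following properties.
\begin{enumerate}
\item[(A)] $E_k\subset Z_1\cup\dots\cup Z_k$.
\item[(B)] There is a holomorphic $Q_k$ on $W_{k-1}$ such that $|f-Q_k/P_k|\le1/k$ on $K_k\cap\{b_k\ge-1/4\}$.
\item[(C)] $p_1(0)\ge-2\eps_1$ if $k=1$. If $k\ge2$, then $p_k'(0)\ge-3$, $p_k'(y_k)\ge-2\delta_k$ and $p_k''(0)\ge-2\eps_k$.
\end{enumerate}
Property (C) is immediate from Lemma \ref{poly}.

To prove (A), note that the compact set $E_k\setminus\bigcup_{i<k}Z_i$ lies in $D_k$, by (A) for $k-1$. Let $z$ be one of its points. By \eqref{e6} there is a ball $B(z,2\rho)\subset B_{5/2}$ on which one of $u_k,v_k$ is less than $\theta_k(z)-9/8$, and on which $\theta_k>\theta_k(z)-1/16$. Apply the mean value inequality to the corresponding factor of $P_k$; the other factor is at most $1$ on $\overline{B_2}$. This gives
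$$|P_k|\le C_\rho\,e^{m(\theta_k-17/16)}\quad\text{on }B(z,\rho)\cap\overline{B_2}.$$
Finitely many such balls suffice, so (A) holds for large $m$.

To prove (B), observe that $W_{k-1}$ does not meet $E_{k-1}$. Hence $W_{k-1}\cap\{\phi\le-2\}\subset D_k$. On $D_k$, inequality \eqref{e6} gives
$$|P_k|^2e^{-2m\theta_k}\le e^{-5m/2}\big(|P_k'|^2e^{-2mu_k}+|P_k''|^2e^{-2mv_k}\big),$$
where for $k=1$ the first term alone suffices. So \eqref{e3} holds. In view of \eqref{e7}, Lemma \ref{div} applies with $W=W_{k-1}$, $L=K_{k-1}$, $\theta=\theta_k$ and $b=b_k$. On $K_k\cap\{b_k\ge-1/4\}$ we have $\phi\ge-1/4$, and therefore
$$|P_kf-Q_k|\le C_ke^{m(\theta_k-7/8)},\qquad|P_k|\ge e^{m(\theta_k-1/4)},$$
with $C_k$ independent of $m$. Thus $|f-Q_k/P_k|\le C_ke^{-5m/8}$ there, and (B) follows.

\emph{Step 3: the approximation.} Let
$$K=\bigcap_k\big(K_k\cap\{b_k\ge-1/4\}\big).$$
This is a compact subset of $\{\phi\ge-1/4\}\subset\Omega$, and $Q_k/P_k\to f$ uniformly on $K$.

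The function $Q_k/P_k$ is holomorphic near $K_k$. The set $K_k$ is defined by PSH inequalities in the pseudoconvex domain $X_k=\{P_1\cdots P_k\ne0\}$. By \cite[Theorems 4.3.2 and 4.3.4]{Ho}, $Q_k/P_k$ is a uniform limit on $K_k$ of functions holomorphic on $X_k$. The map $z\mapsto(z,1/(P_1\cdots P_k)(z))$ embeds $X_k$ as a closed submanifold of $\CC^{n+1}$. By Cartan's extension theorem, holomorphic functions on $X_k$ are therefore locally uniform limits of polynomials in $z$ and $1/(P_1\cdots P_k)$. Hence $f$ is a uniform limit on $K$ of rational functions with poles off $K$.

\emph{Step 4: the size of $K$.} All terms of the series
$$\Psi=\phi+p_1+\sum_{k\ge2}\big(v_k+p_k''+p_k'/\Lambda_k\big)$$
are PSH and $\le0$ on $B_2$. By (C), $\Psi(0)\ge-4\sum\eps_k>-1/8$. So $\Psi$ is PSH and $V=B_1\cap\{\Psi>-1/8\}$ is an $\F$-neighborhood of $0$. Put
$$T_k=\{z\in B_1:\ |z|>s_k,\ p_k'(z)<-1/8\},\qquad T=\bigcup_{k\ge2}T_k.$$
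By \eqref{e5} and (C), $\capa(T_k)\le2^{-k}\gamma(s_k)$. Only those $T_k$ with $s_k<s$ meet $B_s$, so $\capa(T\cap B_s)\le\gamma(s)$.

Finally let $z\in V\setminus T$. Then $b_k(z)$, $p_1(z)$ and $p_k''(z)$ all exceed $-1/8$. Let $k\ge2$. If $|z|\le s_k$, then $p_k'(z)>-\Lambda_k/8\ge\theta_k(z)$. If $|z|>s_k$, then $p_k'(z)\ge-1/8\ge\theta_k(z)-1/8$. In either case $p_k(z)\ge\theta_k(z)-1/4$. Hence $z\in K$, which completes the proof.
\end{proof}

\end{document}
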